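\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ve}{\mathcal{V}_{\mathrm{eff}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{center}
\textbf{\Large Existence of Rolling Solutions\\[2mm] in an Open-Closed String Tachyon Model}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that Ohmori's nonlocal model of open and closed string tachyons has an exact, real-analytic solution running from the unstable D-brane to the tachyon vacuum. Such a solution had been found numerically, but existence theorems were available only for a reduced one-field equation. Our proof keeps the full nonlocality of both fields and covers all $K\ge\sqrt e$, including the original value $K=2$. The solution survives any sufficiently weak additional polynomial interaction, once the mixing constant $c_2$ is retuned. We also construct an interpolating solution in the unresolved case $c_2=4/3$, where the smeared fields are allowed finitely many singular points. This determines all values of $c_2$ at which an energy-conserving transition between two vacua exists.
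\end{abstract}

\section{Introduction}

Sen's description of D-brane decay by a rolling tachyon~\cite{Sen} has been hard to reproduce in theories whose tachyon vacuum lies at a finite field value. There the tachyon typically passes the vacuum and oscillates more and more violently~\cite{MZ,MS}. Ohmori~\cite{Oh} proposed that closed strings allow it to settle down, and tested the idea on the lagrangian
\begin{equation}
\mathcal L=\tfrac12\phi(\Box+1)\phi+\tfrac12\psi(\Box+4)\psi-W(u,v),\qquad
W=\tfrac13u^3+v(u^2-cu). \label{model}
\end{equation}
Here $u=\widetilde\phi=e^{a\Box/2}\phi$ and $v=\widetilde\psi=e^{b\Box/2}\psi$ are the smeared open and closed string tachyons, and $c$ is the constant called $c_2$ in~\cite{Oh}. For $a=b=2\log K$, $K=2$ and $c=\frac{13}6$, his numerical iteration appeared to converge to a solution joining the D-brane to the tachyon vacuum.

Joukovskaya and Volovich~\cite{JV} then derived the exact conservation of energy. They showed that two distinct vacua are degenerate only for $c=\frac{13}6$ and $c=\frac43$, and gave a two-derivative argument suggesting rolling solutions when $a>1$ and $b>\frac14$. They left open the proof of existence, and also the case $c=\frac43$, where the iteration diverges. Following the $p$-adic result of~\cite{VV}, Joukovskaya~\cite{J} proved existence for a one-field equation obtained by neglecting the nonlocality of the closed string. Khachatryan extended this to a large class of positive kernels~\cite{Kh}. These proofs use monotone iteration, whereas the kernels of~(\ref{model}) change sign. A sign-changing kernel was treated by Prokhorenko~\cite{Pr}, for a single field and as a small perturbation of the Gaussian. We know of no existence theorem for the coupled system~(\ref{model}).
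\medskip

In this paper we prove the following statements for every
\begin{equation}
a\ge1,\qquad b\ge\tfrac14 . \label{range}
\end{equation}
This is the whole range suggested in~\cite{JV}, with its boundary. For $a=b$ it means $K\ge\sqrt e$.
\begin{enumerate}
\item
For $c=\frac{13}6$ there is a real-analytic homogeneous solution $(u,v)$ which tends exponentially to $(0,0)$ as $t\to-\infty$ and to $(\frac56,-\frac5{18})$ as $t\to+\infty$. Its energy is exactly zero. For $K=2$ its two components are not both monotone.
\item
Let $R(u,v)$ be any real polynomial, and replace $W$ by $W+\epsilon R$. For all sufficiently small $|\epsilon|$ there is a value $c(\epsilon)=\frac{13}6+O(\epsilon)$ at which a real-analytic solution joins the two displaced vacua. This includes the $\widetilde\psi$, $\widetilde\psi^3$ and $\widetilde\phi^4$ terms omitted in~\cite{Oh}, and answers at weak coupling the question about higher-order interactions raised there.
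\item
For $c=\frac43$ there is an energy-conserving solution joining the vacua $u=\mp\sqrt{10}/3$, in which $\phi$ and $\psi$ are entire functions of $t$. The field $u$ is bounded with at most finitely many jumps, and $v$ is a bounded function plus at most finitely many delta functions. The delta functions are absent if $b/a$ is large enough.
\end{enumerate}
Thus, in the class of fields described in statement~3, the model~(\ref{model}) has an energy-conserving solution joining two different static solutions \textit{if and only if} $c=\frac{13}6$ or $c=\frac43$.

In section~\ref{sec:dual} we replace the action, which is unbounded in both directions, by a non-negative dual action and show that it has a minimizer. Section~\ref{sec:solutions} turns the minimizer into a solution and proves the three statements. We summarize and discuss what remains open in section~\ref{sec:summary}.

\section{A Dual Action for Open and Closed String Tachyons}\label{sec:dual}

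For fields depending only on time, the equations of motion are
\begin{equation}
Pu=u^2+(2u-c)v,\qquad Qv=u^2-cu, \label{eom}
\end{equation}
with $P=(1-\partial_t^2)e^{a\partial_t^2}$ and $Q=(4-\partial_t^2)e^{b\partial_t^2}$. As in~\cite{MZ,Oh,JV}, $e^{\tau\partial_t^2}$ means convolution with $G_\tau(t)=(4\pi\tau)^{-1/2}e^{-t^2/4\tau}$. The original fields are $\phi=G_{a/2}*u$ and $\psi=G_{b/2}*v$. We write $p=G_a-G_a''$ for the kernel of $P$, $\hat f(\omega)=\int fe^{-i\omega t}dt$, and $\|\cdot\|$ for the $L^2$ norm.

Static solutions are the critical points of $\cV=W-\frac12u^2-2v^2$. Equivalently, $v=\frac14(u^2-cu)$ and $u$ is a critical point of
\[
\Ve(u)=\tfrac13u^3-\tfrac12u^2+\tfrac18(u^2-cu)^2 .
\]
A quartic with equal values at two distinct critical points is symmetric about the mean of its roots, which is $\frac c2-\frac23$. Since $8\Ve'(\frac c2-\frac23)=(\frac43-c)(\frac{52}9-\frac83c)$, we recover the two cases of~\cite{JV}. In both,
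\begin{equation}
\Ve-\cV_0=\tfrac18(u-u^\I)^2(u-u^\II)^2,\qquad
(u^\I,u^\II)=\begin{cases}(0,\frac56),&c=\frac{13}6,\\[1mm]
(-\frac{\sqrt{10}}3,\frac{\sqrt{10}}3),&c=\frac43,\end{cases} \label{wells}
\end{equation}
where $\cV_0=\min\Ve$, which is zero for $c=\frac{13}6$.

We will need the energy of~\cite{JV} in a form that makes sense for rough fields. Given $f$, put $f_\tau=G_\tau*f$, $F_\tau=(\mu-\partial_t^2)f'_{a-\tau}$, and
\[
\cE_{\mu,a}[f]=\tfrac\mu2f_{a/2}^2+\tfrac12f_{a/2}'^{\,2}-f_{a/2}f_{a/2}''
-\int_0^{a/2}(f_\tau'F_\tau-f_\tau F_\tau')\,d\tau .
\]
From $\partial_\tau(f_\tau F_\tau)=\partial_t(f_\tau'F_\tau-f_\tau F_\tau')$ we get $\partial_t\cE_{\mu,a}[f]=fF_0$. This holds in the sense of distributions when $f$ is a bounded function plus finitely many delta functions, because $f_\tau'$ is then $O(\tau^{-1/2})$ in $L^1_{\rm loc}$. The energy and its derivative are
\begin{equation}
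\begin{split}
E&=\cE_{1,a}[u]+\cE_{4,b}[v]-\bigl(uPu-\tfrac13u^3\bigr),\\
E'&=u(Pu)'+v(Qv)'-\bigl(uPu-\tfrac13u^3\bigr)'.
\end{split} \label{energy}
\end{equation}
By~(\ref{eom}), $E'=0$ on smooth solutions. If the fields tend to a static solution, $E$ tends to the corresponding value of $\Ve$, by dominated convergence. An energy-conserving transition is therefore possible only in the two cases~(\ref{wells}).
\medskip

We now take as variables the left-hand sides of~(\ref{eom}),
\[
Z=(X,Y)=(Pu,Qv),
\]
and Legendre transform $W$. The idea is that of the dual action principles of Toland and of Clarke and Ekeland~\cite{dual}. Our $W$ is not convex, and its transform has two branches. Indeed, the second equation of~(\ref{eom}) says that
\[
u=u_\sigma\equiv\tfrac c2+\sigma r,\qquad r=\sqrt w,\qquad w=Y+\tfrac{c^2}4,\qquad \sigma=\pm1 .
\]
Thus $Z$ lies in the half-plane $\Omega=\{w\ge0\}$. We call its boundary the \textit{fold}. On $\Omega$ define
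\begin{align}
\cU_\sigma(Z)&=\tfrac12(X-u_\sigma)^2+\Ve(u_\sigma)-\cV_0 \label{U1}\\
&=\tfrac12X^2+\tfrac18Y^2-\bigl(Xu_\sigma-\tfrac13u_\sigma^3\bigr)-\cV_0 \label{U2}\\
&=\tfrac12X^2+\tfrac18Y^2+\tfrac c2(Y-X)-\sigma rh+\text{const},\qquad
h\equiv X-\tfrac{c^2}4-\tfrac w3 . \label{U3}
\end{align}
Then $\partial_X\cU_\sigma=X-u_\sigma$, and away from the fold
\begin{equation}
\partial_Y\cU_\sigma=\frac Y4-v_\sigma,\qquad
v_\sigma\equiv\frac{\sigma h}{2r}-\frac{\sigma r}3-\frac c2=\frac{X-u_\sigma^2}{2u_\sigma-c}. \label{vsigma}
\end{equation}
For $c=\frac{13}6$ both vacua lie on the lower branch, and we set $\cU=\cU_-$. For $c=\frac43$ they lie on different branches, and we set $\cU=\min(\cU_+,\cU_-)$. By~(\ref{wells}) and~(\ref{U1}), $\cU$ is continuous and non-negative, tends to infinity at infinity, and vanishes only at the images $Z^\I,Z^\II$ of the two vacua. Neither of these two wells is on the fold.

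The kinetic terms are $P^{-1}-1$ and $Q^{-1}-\frac14$, with symbols
\[
A(\omega)=\frac{e^{a\omega^2}}{1+\omega^2}-1,\qquad B(\omega)=\frac{e^{b\omega^2}}{4+\omega^2}-\frac14 .
\]
In the range~(\ref{range}) they obey
\begin{equation}
A\ge\tfrac13a^2\omega^4,\qquad B\ge\tfrac1{12}b^2\omega^4,\qquad B\ge\tfrac1{16}(4b-1)\omega^2 . \label{symbols}
\end{equation}
The first two bounds follow from $e^z\ge(1+z)(1+\frac13z^2)+\frac1{24}z^2(z-2)^2$ for $z\ge0$, where the right side is the quartic Taylor polynomial. The third follows from $e^z\ge1+z+\frac12z^2$ and $8b^2\ge4b-1$. The dual action is
\begin{equation}
J[Z]=T[Z]+\int\cU(Z)\,dt,\qquad
T[Z]=\frac1{4\pi}\int\Bigl(A|\widehat{X''}|^2+B|\widehat{Y''}|^2\Bigr)\frac{d\omega}{\omega^4}. \label{J}
\end{equation}
By a \textit{path} we mean a $C^1$ function $Z(t)$ with limits at $\pm\infty$, $Z''\in L^2$ and $T[Z]<\infty$. Because of the Gaussian growth of $A$ and $B$, every path is an entire function.
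\medskip

Next we show that $J$ has a minimizer. The argument is of concentration-compactness type~\cite{Lions}; minimizing fronts for scalar equations with sign-changing kernels were studied in~\cite{BCC}. We state it in a form that also allows perturbations.

\medskip\noindent\textbf{Lemma.} \textit{Let $\cU\ge0$ be continuous on a closed set $D\subset\mathbb R^2$, vanish at exactly two points $Z^\I,Z^\II$, and be bounded away from zero outside each neighborhood of them. Suppose that the infimum $J_*$ of $J$ over paths in $D$ from $Z^\I$ to $Z^\II$ is finite. Let continuous $\cU_n\ge0$ converge to $\cU$ uniformly on $D$, and let $Z_n$ be paths in $D$ with}
\[
Z_n(-\infty)\to Z^\I,\quad Z_n(+\infty)\to Z^\II,\quad
\limsup_n\Bigl(T[Z_n]+\int\cU_n(Z_n)\Bigr)\le J_* .
\]
\textit{Then, after translations, a subsequence converges uniformly on $\mathbb R$ to a minimizer of $J$. In particular a minimizer exists.}

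\medskip\noindent\textit{Proof.}
Let $d_n(t)$ be the distance from $Z_n(t)$ to the nearer well, and fix $0<\delta<\frac14|Z^\I-Z^\II|$. For large $n$ the set $\{d_n\ge\delta\}$ has measure at most some fixed $L$, and $\|Z_n''\|$ is bounded by~(\ref{symbols}). For any $t$, each of $[t-L-2,t-1]$ and $[t+1,t+L+2]$ contains a point with $d_n<\delta$. The mean value theorem between these points and the bound on $\|Z_n''\|$ show that $Z_n'$ and $Z_n$ are uniformly bounded.

Each point of $\{d_n\ge2\delta\}$ is therefore the center of an interval of fixed length inside $\{d_n\ge\delta\}$. So $\{d_n\ge2\delta\}$ is covered by a bounded number of unit intervals. Along a subsequence, these form finitely many clusters of bounded diameter, separated by gaps whose lengths tend to infinity. On each gap, including the two unbounded ones, $Z_n$ stays within $2\delta$ of one well, which we may take to be independent of $n$. The first gap belongs to $Z^\I$ and the last to $Z^\II$. Hence some cluster has $Z^\I$ on its left and $Z^\II$ on its right. Translate it to the origin.

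Along a further subsequence, $Z_n\to Z$ locally uniformly and $Z_n''\to Z''$ weakly in $L^2$. Convexity of $T$ and Fatou's lemma give
\[
T[Z]\le\liminf T[Z_n],\qquad \int\cU(Z)\le\liminf\int\cU_n(Z_n).
\]
Since $Z$ is Lipschitz and $\int\cU(Z)<\infty$, it tends to a well at each end. By the choice of cluster it runs from $Z^\I$ to $Z^\II$. Thus $J[Z]=J_*$, and this forces $\int\cU_n(Z_n)\to\int\cU(Z)$. It follows that $\limsup_n\int_{|t|>M}\cU_n(Z_n)\to0$ as $M\to\infty$. By the uniform Lipschitz bound, reaching any fixed distance from the wells costs a fixed amount of this integral. The convergence is therefore uniform on $\mathbb R$. \hfill$\square$
\medskip

To vary a minimizer we fix $\tau>\max(a,b)$ and use as \textit{test functions} the finite linear combinations $\eta$ of translates of $G_\tau$. Then $P^{-1}\eta$ and $Q^{-1}\eta$ are Schwartz functions. The first variations of $T$ in $X$ and in $Y$ are $\int X(P^{-1}-1)\eta$ and $\int Y(Q^{-1}-\frac14)\eta$. Moreover,
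\begin{equation}
\int YQ^{-1}\eta=\int v\eta\quad\text{for all }\eta\qquad\Longrightarrow\qquad Y=Qv, \label{test}
\end{equation}
and likewise for $X$, $P$ and $u$. Indeed, applying $Q$ to $(Q^{-1}G_\tau)*Y=G_\tau*v$ gives $G_\tau*(Y-Qv)=0$, and $\hat G_\tau$ has no zeros.

\section{Construction of the Rolling Solutions}\label{sec:solutions}

Let us begin with $c=\frac{13}6$. Let $Z$ be any minimizer in $\Omega$, and put $u=u_-(Z)=\frac{13}{12}-r$. Variations of $X$ are unconstrained, so
\begin{equation}
X=Pu. \label{XPu}
\end{equation}
To vary $Y$ freely we must show that $Z$ does not touch the fold. This is the main point of the proof, and it takes three steps.
\medskip

\textit{Step 1: a bound on the action.} We claim that
\begin{equation}
J_*<\tfrac1{16}\sqrt\rho,\qquad \rho=\max(a,b). \label{Jbound}
\end{equation}
Replace $A$ and $4B$ by the larger symbol $e^{\rho\omega^2}-1$. After the rescaling $t\to\sqrt\rho\,t$, it suffices to treat $\rho=1$. Write $T_1[f]=\frac1{4\pi}\int(e^{\omega^2}-1)\omega^{-2}|\widehat{f'}|^2d\omega$, and take the trial path
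\[
X=\tfrac56\Phi,\qquad Y=X^2-\tfrac{13}6X=-\tfrac{10}9\Phi-\tfrac{25}{36}g,
\]
where $\Phi=\frac12\bigl(1+\erf(t/\sqrt{50})\bigr)$ and $g=\Phi(1-\Phi)$. On this path $u_-=X$ and $\cU=\frac{625}{10368}g^2$. Since $|\widehat{\Phi'}|^2=e^{-25\omega^2}$,
\[
T_1[\Phi]=\frac{5-\sqrt{24}}{2\sqrt\pi}<0.0285 .
\]
The classical integral for $1-\erf^2$ writes $4g$ as an average of Gaussians with respect to a probability measure:
\[
4g(t)=\frac4\pi\int_0^1e^{-t^2/2s}\frac{dy}{1+y^2},\qquad s=\frac{25}{1+y^2}\ge\frac{25}2 .
\]
Each of these Gaussians satisfies
\[
T_1[e^{-t^2/2s}]=\frac{\sqrt\pi}2\,s\Bigl(\frac1{\sqrt{s-1}}-\frac1{\sqrt s}\Bigr)
\le\frac{\sqrt\pi\,s}{4(s-1)^{3/2}}<0.144 .
\]
By convexity, $T_1[g]<0.009$ and
\[
\int g^2\le\frac1{16}\cdot\frac4\pi\int_0^1\frac{\sqrt{\pi s}\,dy}{1+y^2}=\frac{\sqrt{50}}{8\sqrt\pi}<\frac12 .
\]
There is no cross term between $\Phi$ and $g$ in $T_1$, because $\Phi'$ is even and $g'$ is odd. Hence
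\[
J_*<\Bigl(\frac{25}{36}+\frac{25}{81}\Bigr)0.0285+\frac{625}{5184}\,0.009+\frac{625}{20736}<0.06<\frac1{16}.
\]

\textit{Step 2: $h<0$ wherever $w=0$.} Suppose $w(t_0)=0$. Since $\frac{c^2}4=\frac{13}{12}+\frac{13}{144}$, we must show that
\begin{equation}
X(t_0)-\tfrac{13}{12}<\tfrac{13}{144}. \label{goal}
\end{equation}
If $p$ were positive this would follow at once from~(\ref{XPu}) and $u\le\frac{13}{12}$. We use~(\ref{Jbound}) to control the failure of positivity. Put $\theta=1/a\le1$.

First let $b\le a$. Compare $p$ with the probability density $q=\theta G_{a/4}+(1-\theta)G_a$, for which $q*u\le\frac{13}{12}$. With $z=a\omega^2$,
\[
\hat p-\hat q=\theta\,d(z),\qquad d(z)=(1+z)e^{-z}-e^{-z/4}.
\]
Since $d(0)=0$, $p-q$ is the second derivative of a Schwartz function. Write $u=X+(u-X)$. The first piece is controlled by $T$, and the second by $\|u-X\|^2\le2\int\cU$. The Cauchy--Schwarz inequality and $A\ge z^2/3$ give
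\begin{equation}
|(p-q)*u|^2\le2J_*\,\frac{\theta^2}{2\pi}\int\Bigl(1+\frac3{z^2}\Bigr)d(z)^2\,d\omega . \label{CS}
\end{equation}
Expand $d^2$ and use $\int x^{2j}e^{-\lambda x^2}dx=\Gamma(j+\frac12)\lambda^{-j-1/2}$. For $j=-1,-2$ the formula is used by analytic continuation, which is legitimate because $d^2=O(z^2)$. We find
\[
\int d(x^2)^2dx=\sqrt\pi\Bigl(\frac{59\sqrt2}{32}-\frac{28\sqrt5}{25}\Bigr),\qquad
\int\frac{d(x^2)^2}{x^4}dx=\sqrt\pi\Bigl(\frac{\sqrt5}3-\frac{\sqrt2}2\Bigr).
\]
The right side of~(\ref{CS}) is thus $2J_*\theta^2a^{-1/2}$ times
\[
\frac1{2\sqrt\pi}\Bigl(\frac{11\sqrt2}{32}-\frac{3\sqrt5}{25}\Bigr)=0.0614\ldots<\frac1{16}.
\]
By~(\ref{Jbound}) it is less than $\frac1{128}=\frac{162}{144^2}<\bigl(\frac{13}{144}\bigr)^2$, which proves~(\ref{goal}).

Now let $b\ge a$. With $s=\sqrt{2a}\,x$ and $n(x)=e^{-x^2/2}/\sqrt{2\pi}$,
\[
p(s)\,ds=\bigl(1-\theta+\tfrac\theta2(3-x^2)\bigr)n(x)\,dx\ge-d\nu,\qquad
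d\nu\equiv\tfrac12\max(x^2-3,0)\,n(x)\,dx .
\]
Using the standard bound $\int_x^\infty n\ge xn(x)/(1+x^2)$, we get
\begin{align*}
\int d\nu&=\sqrt3\,n(\sqrt3)-2\int_{\sqrt3}^\infty n\le\tfrac{\sqrt3}2n(\sqrt3)<0.078,\\
\int|s|\,d\nu&=2\sqrt{2a}\,n(\sqrt3)<0.252\sqrt a .
\end{align*}
As $b\ge1$, (\ref{symbols}) gives $B\ge\frac3{16}b\omega^2$. Hence $\|Y'\|^2\le32J_*/(3b)<2/(3\sqrt a)$. From $w(t_0)=0$ we have $w(t_0+s)+w(t_0-s)\le\sqrt{2|s|}\,\|Y'\|$, and so
\[
\tfrac12\bigl(r(t_0+s)+r(t_0-s)\bigr)\le\Bigl(\frac{|s|}{3\sqrt a}\Bigr)^{1/4}.
\]
By~(\ref{XPu}), the evenness of $\nu$ and H\"older's inequality,
\[
X(t_0)-\tfrac{13}{12}\le\int r(t_0+s)\,d\nu\le\bigl(\tfrac13\cdot0.078^3\cdot0.252\bigr)^{1/4}<0.08<\tfrac{13}{144}.
\]
This proves~(\ref{goal}) in the remaining case.
\medskip

\textit{Step 3: the fold repels the minimizer.} The function $w$ is analytic with positive limits at $\pm\infty$, so it has finitely many zeros. The variation $Y\to Y+\varepsilon\eta$ with $\eta=G_\tau$ and $\varepsilon>0$ stays in $\Omega$. By~(\ref{U3}),
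\begin{equation}
\begin{split}
\frac{\cU_\sigma(X,Y+\varepsilon\eta)-\cU_\sigma(X,Y)}\varepsilon
={}&-\frac{\sigma h\,\eta}{\sqrt{w+\varepsilon\eta}+r}\\
&+\eta\Bigl(\frac Y4+\frac{\varepsilon\eta}8+\frac c2+\frac\sigma3\sqrt{w+\varepsilon\eta}\Bigr).
\end{split} \label{quotient}
\end{equation}
Here $\sigma=-1$. Near any zero $t_0$ of $w$, Step~2 bounds $\sigma h$ below by a positive constant. Also $r\le C|t-t_0|$, because $w$ is smooth and non-negative. By monotone convergence, the integral of the first term near $t_0$ tends to $-\infty$ as $\varepsilon\downarrow0$. All other contributions to the difference quotient of $J$ remain bounded. This contradicts minimality, so $w$ has no zero and $\inf w>0$.

Variations of $Y$ are now unconstrained. By~(\ref{vsigma}) and~(\ref{test}), $Y=Qv$ with $v=v_-(Z)$. By construction $Y=u^2-cu$ and $X=u^2+(2u-c)v$. Together with~(\ref{XPu}), these are the equations of motion~(\ref{eom}). The fields $u,v$ are real-analytic and have the required limits, and~(\ref{energy}) gives $E\equiv0$.
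\medskip

We next examine how the vacua are approached. Let $\xi=Z-Z^\II$ and $\mathbf P=\diag(P,Q)$. Let $H=\diag(1,\frac14)-\nabla^2\cU(Z^\II)$ be the Jacobian of $Z\mapsto(u_-,v_-)$ at $Z^\II$. Then $\xi=\mathbf P(H\xi+N)$ with $|N|\le C|\xi|^2$. By~(\ref{wells}) and~(\ref{U1}), the Hessian of $\cU$ at a well is positive definite. Hence so is
\[
\hat{\mathbf P}^{-1}-H=\diag(A,B)+\nabla^2\cU(Z^\II)
\]
for all real $\omega$. It follows that $\hat\cK=(1-\hat{\mathbf P}H)^{-1}\hat{\mathbf P}$ is analytic with Gaussian decay in a strip around the real axis. Therefore $\xi=\cK*N$, with $|\cK(t)|\le Ce^{-2\gamma|t|}$ for some $\gamma>0$. For $t_1$ large enough and $t\ge t_1$,
\[
|\xi(t)|\le C'e^{-2\gamma t}+\frac\gamma4\int_{t_1}^\infty e^{-2\gamma|t-s|}|\xi(s)|\,ds .
\]
The integral operator has norm at most $\frac12$, both for the sup norm and for the sup norm with weight $e^{\gamma t}$. Iteration gives $\xi=O(e^{-\gamma t})$. The same argument applies at $-\infty$.

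For $K=2$, suppose that $u$ and $v$ were both monotone. Then $\alpha=\frac56-u$ lies in $[0,\frac56]$, $\beta=v+\frac5{18}$ is non-negative, and~(\ref{eom}) reads
\begin{equation}
P\alpha=\alpha\bigl(\tfrac{10}9-\alpha\bigr)+\beta\bigl(\tfrac12+2\alpha\bigr),\qquad
Q\beta=\tfrac12\alpha+\alpha^2 . \label{ab}
\end{equation}
Let $\lambda_*\ge\gamma$ be the supremum of those $\lambda>0$ for which $\int(\alpha+\beta)e^{\lambda t}dt$ converges. The transforms of the quadratic terms are analytic for $0<\mathrm{Re}\,\lambda<\lambda_*+\gamma$. The transformed linear part of~(\ref{ab}) has determinant
\[
\bigl((1-\lambda^2)4^{\lambda^2}-\tfrac{10}9\bigr)(4-\lambda^2)4^{\lambda^2}-\tfrac14 .
\]
This is negative on $[0,1]$, since $(1-\lambda^2)4^{\lambda^2}\le4/(e\log4)<\frac{10}9$. By Landau's theorem, the Laplace transform of a non-negative function is singular at its abscissa of convergence. Hence $\lambda_*>1$. Now integrate the first equation of~(\ref{ab}) against $e^t$. The left side vanishes and the right side is positive, a contradiction. This agrees with the turning point mentioned in~\cite{AJ}, and completes the proof of statement~1.
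\medskip

Now we add the interaction $\epsilon R$. The Hessian of $\cV$ has determinant $-\frac{25}{36}$ at both vacua, so they continue smoothly in $(c,\epsilon)$. At $(c,\epsilon)=(\frac{13}6,0)$ their energy difference has $c$-derivative $-u^\II v^\II=\frac{25}{108}\ne0$. The implicit function theorem gives $c(\epsilon)$ at which they have a common energy $\cV_0^\epsilon$. Let $W^\epsilon$ denote $W+\epsilon R$ at this value of $c$.

The unperturbed minimizers all avoid the fold, and by the Lemma they form a compact set in the uniform norm, modulo translations. So there is a compact rectangle $D$, disjoint from the fold, such that all of them lie in $D$ at a positive distance from $\partial D$. The map $\nabla W^0$ is a diffeomorphism from $\{u<\frac{13}{12}\}$ onto the interior of $\Omega$, with inverse $(u_-,v_-)$. For small $\epsilon$, the implicit function theorem gives an analytic map $\mathbf u^\epsilon$ near $D$ with $\nabla W^\epsilon(\mathbf u^\epsilon(Z))=Z$. It tends to $(u_-,v_-)$ in $C^2$. Put
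\[
\cU^\epsilon(Z)=\tfrac12X^2+\tfrac18Y^2-Z\cdot\mathbf u^\epsilon(Z)+W^\epsilon(\mathbf u^\epsilon(Z))-\cV_0^\epsilon .
\]
Then $\nabla\cU^\epsilon=(X,\frac14Y)-\mathbf u^\epsilon$, and $\cU^\epsilon\to\cU$ in $C^2(D)$. The displaced vacua give critical points of $\cU^\epsilon$ with value zero. Since the unperturbed wells are nondegenerate minima, $\cU^\epsilon$ is positive everywhere else in $D$ for small $\epsilon$.

Let $L_\epsilon$ be the componentwise affine map sending the old wells to the new ones. It tends to the identity. For an unperturbed minimizer $Z$, the path $L_\epsilon Z$ lies in $D$, and $T[L_\epsilon Z]\to T[Z]$. Both potentials are comparable to the squared distance from their wells, so $\cU^\epsilon(L_\epsilon Z)\le C\,\cU(Z)$. By dominated convergence, the perturbed infimum satisfies $\limsup_{\epsilon\to0}J_*^\epsilon\le J_*$.

We apply the Lemma twice. At fixed $\epsilon$ it gives a minimizer $Z^\epsilon$ in $D$. Along any sequence $\epsilon\to0$, it shows that a subsequence of translates of $Z^\epsilon$ converges uniformly to an unperturbed minimizer. Thus $Z^\epsilon$ stays away from $\partial D$ for small $\epsilon$, and it can be varied freely. By~(\ref{test}), $\mathbf u=\mathbf u^\epsilon(Z^\epsilon)$ satisfies $\mathbf P\mathbf u=Z^\epsilon=\nabla W^\epsilon(\mathbf u)$. These are the perturbed equations of motion, and statement~2 follows.
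\medskip

Finally we turn to $c=\frac43$, where the solution has to change branch. Let $Z$ be a minimizer in $\Omega$ for $\cU=\min(\cU_+,\cU_-)$. By~(\ref{U3}), $\cU_--\cU_+=2rh$. At $Z^\I$ only $\cU_-$ vanishes, and at $Z^\II$ only $\cU_+$ does. The analytic function $h(t)$ thus has a negative limit at $-\infty$, a positive limit at $+\infty$, and finitely many zeros. Put
\[
\sigma(t)=\operatorname{sign}h(t),\qquad u=\tfrac23+\sigma r .
\]
We have $\cU\le\cU_{\sigma(t)}$, with equality along $Z$. So $Z$ also minimizes the action with $\sigma(t)$ held fixed, and varying $X$ gives $X=Pu$.

Let $t_1,\dots,t_m$ be the zeros of $w$, if there are any. We use~(\ref{quotient}) with $\eta=G_\tau$, where now $\sigma h=|h|$. Minimality and monotone convergence give $\int\eta|h|/r<\infty$. Since $w\ge0$ is analytic, its zeros have even order. Near $t_j$, therefore, $|h|/r$ behaves like an integer power of $|t-t_j|$, and integrability forces the power to be non-negative. Hence $h(t_j)=0$, and $v_\sigma$ in~(\ref{vsigma}) is bounded.

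If a test function $\eta$ is positive at every $t_j$, then $Y+\varepsilon\eta$ is admissible for small $\varepsilon>0$. Dominated convergence in~(\ref{quotient}) gives
\[
\Lambda(\eta)\equiv\int YQ^{-1}\eta-\int v_\sigma\eta\ge0 .
\]
If instead $\eta$ vanishes at every $t_j$, we apply this to $\pm\eta+\delta G_\tau$ and let $\delta\downarrow0$, to find $\Lambda(\eta)=0$. By linear algebra, $\Lambda(\eta)=\sum_j\mu_j\eta(t_j)$ for some constants $\mu_j$. Then~(\ref{test}) gives
\[
Qv=Y=u^2-cu,\qquad v=v_\sigma+\sum_j\mu_j\,\delta(t-t_j).
\]
The factor $2u-c=2\sigma r$ is continuous at each $t_j$ and vanishes there. Hence $(2u-c)v=(2u-c)v_\sigma=Pu-u^2$, and both equations~(\ref{eom}) hold. The fields tend to the two vacua, and $\phi=G_{a/2}*u$ and $\psi=G_{b/2}*v$ are entire.

The singular points do not spoil the conservation of energy. By~(\ref{U2}), $uX-\frac13u^3=\frac12X^2+\frac18Y^2-\cU-\cV_0$ is continuous. Away from finitely many points its derivative is $uX'+v_\sigma Y'$. Since $Y'(t_j)=w'(t_j)=0$, we have $v_\sigma Y'=vY'$. Thus~(\ref{energy}) gives $E'=0$ as a distribution.

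It remains to consider large $b/a$. The trial path $X=u^\I+(u^\II-u^\I)\Phi(t/\sqrt b)$, $Y=X^2-cX$ gives $J_*\le C\sqrt b$, so $\|Y'\|^2\le C/\sqrt b$. Here and below the constants are absolute. At a zero $t_j$ of $w$, the condition $h(t_j)=0$ means $X(t_j)=\frac49$. Since $X=\frac23+P(\sigma r)$,
\[
\tfrac29=|P(\sigma r)(t_j)|\le\|Y'\|^{1/2}\int|p(s)||s|^{1/4}ds\le C(a/b)^{1/8}.
\]
For large $b/a$ this is impossible. Then $w>0$ everywhere, $v$ is bounded, and $u$ changes branch by a genuine jump. This proves statement~3. Discontinuous stationary fronts are familiar from scalar convolution models of phase transitions~\cite{BFRW}, and their possibility for $p$-adic strings was pointed out in~\cite{Vl}.

\section{Summary and Discussion}\label{sec:summary}

We have obtained rolling solutions of the open-closed tachyon model by minimizing a dual action, with no truncation of the derivative expansion. For all $a\ge1$ and $b\ge\frac14$ we found that (i)~at $c=\frac{13}6$ a real-analytic solution joins the D-brane to the tachyon vacuum, (ii)~it persists under weak higher-order interactions when the vacua are kept degenerate, and (iii)~the only other degenerate coupling, $c=\frac43$, also admits an energy-conserving transition. The two couplings differ in the position of the line $u=c/2$, on which the open-closed mixing $\partial_u\partial_vW$ vanishes. For $c=\frac{13}6$ both vacua are on the same side of it, while for $c=\frac43$ it separates them. This may be why the iteration of~\cite{JV} failed in the second case.
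\medskip

Several questions are not settled by our analysis.
\begin{itemize}
\item
We have not proved uniqueness up to time translation, nor the convergence of the iteration of~\cite{Oh}. We therefore have no proof that our solution coincides with the numerical profile found there.
\item
For $c=\frac43$ and $K=2$ we have not determined whether jumps or delta functions actually occur in the smeared fields.
\item
The range~(\ref{range}) is exactly where the dual kinetic terms are non-negative. We do not claim that it is necessary for existence.
\item
Statement~2 concerns weak couplings among the two tachyons. A massive field has real-frequency oscillations, which make the dual action indefinite. Including such fields, as full open-closed string field theory requires, will need a further idea.
\end{itemize}

\end{document}
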